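\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[The front position for every KPP non-linearity]{A formula for the front position in the Fisher-KPP equation, valid for every KPP non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t=\Delta u+f(u)$ in $\R^d$ with localized initial data, where $f(u)/u$ is nonincreasing. No regularity is assumed at $u=0$, and $f'(0)$ may be infinite. We show that the front reaches the point $x$ at time
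\[
\inf_{c>0}\Big\{\frac{|x|}{c}+\int_0^{1/2}\Big(1-\frac{4f(u)}{c^2u}\Big)_+^{1/2}\frac{du}{f(u)}\Big\},
\]
up to an error that is at most logarithmic in $|x|$. If $\int_0 du/(f(u)\log(1/u))$ converges, which forces $f'(0)=\infty$, the error tends to zero and the solution converges to an explicit profile that does not depend on the initial data or on the dimension. As applications, we compute in closed form the algebraic delay found by Bouin and Henderson for log-singular non-linearities, we characterize, up to constant factors, all delays that a KPP front can have, and we obtain a limit law for the maximum of branching Brownian motions with infinite mean offspring.
\end{abstract}

\maketitle

\noindent{\bf Key-Words:} Reaction-diffusion equations, Bramson delay, accelerating fronts

\noindent{\bf AMS Class. No:} 35K57, 35B40, 35C07, 60J80

\section{Introduction}

The subject of this paper is the Fisher-KPP equation
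\begin{equation}\label{e:main}
u_t=\Delta u+f(u)\qquad\text{in }(0,\infty)\times\R^d,
\end{equation}
where $f\in C([0,1])$ is locally Lipschitz on $(0,1]$ and
\begin{equation}\label{e:kpp}
f(0)=f(1)=0,\qquad f>0\text{ on }(0,1),\qquad u\mapsto \frac{f(u)}{u}\text{ is nonincreasing}.
\end{equation}
Nothing more is required at $u=0$, and $f'(0)=\lim_{u\to0}f(u)/u$ may be $+\infty$. We ask how the position of the front depends on $f$.

When $f$ is smooth and $f'(0)=1$, it hardly depends on $f$ at all. The front moves at speed $2$ \cite{KPP,AW}, and it is located at distance
\begin{equation}\label{e:bramson}
2t-\frac{d+2}{2}\log t+O(1)
\end{equation}
from the origin. This is due to Bramson \cite{Br78,Br83} for $d=1$ and to G\"artner \cite{Gartner} for $d\ge2$; see \cite{HNRR,RRR} for PDE proofs.

Bouin, Henderson and Ryzhik \cite{BHR} discovered that \eqref{e:bramson} can fail when $f$ is only $C^1$. Bouin and Henderson \cite{BH} then analyzed, for $d=1$, the family
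\begin{equation}\label{e:family}
f(u)=u\Big(1-A\Big(\log\frac{\nu}{u}\Big)^{1-r}\Big),\qquad r>1,\ A>0,
\end{equation}
with $\nu$ chosen so that $f(1)=0$. The delay behind $2t$ is $\frac32\log t+O(1)$ for $r>3$, and it is a larger multiple of $\log t$ for $r=3$. For $1<r<3$ it equals
\begin{equation}\label{e:BH}
\Theta_rA^\gamma t^\beta+o(t^\beta),\qquad \beta=\frac{3-r}{1+r},\quad \gamma=\frac2{1+r}.
\end{equation}
Their constant $\Theta_r$ is defined by a shooting problem, and its behavior as $r\to1$ and $r\to3$ is left as an open question. The analysis relies on the scaling properties of \eqref{e:family}.

We prove that there is a single explicit formula behind \eqref{e:BH}. It holds for every $f$ satisfying \eqref{e:kpp} and in every dimension, and it also describes the accelerating fronts that arise when $f'(0)=\infty$.

\subsection*{Setup and main results}
The initial condition is measurable and satisfies
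\begin{equation}\label{e:u0}
0\le u_0\le1,\qquad u_0\not\equiv0,\qquad u_0(x)=0\ \text{ for }|x|>L.
\end{equation}
When $d=1$, everything below also holds on the half-line $x>0$ if $u_0$ is only required to vanish for $x>L$. Throughout, $u$ is any solution of \eqref{e:main} with values in $[0,1]$, in the sense of Duhamel's formula. It is positive and classical for $t>0$. We do not need uniqueness.

We write the growth rate at density $e^{-Y}$ as
\[
g(Y)=e^Yf(e^{-Y}),\qquad Y\ge0.
\]
This function is locally Lipschitz, nondecreasing, and vanishes only at $Y=0$. The predicted arrival time at distance $\rho\ge0$ is
\begin{equation}\label{e:T}
T_f(\rho)=\inf_{c>0}\Big\{\frac{\rho}{c}+\int_0^{1/2}\Big(1-\frac{4f(u)}{c^2u}\Big)_+^{1/2}\frac{du}{f(u)}\Big\}.
\end{equation}
The error is measured by
\[
E(\rho)=1+\int_1^\rho\frac{dY}{Yg(Y)}\le 1+\frac{\log\rho}{g(1)},\qquad\rho\ge1.
\]

\begin{theorem}\label{t:main}
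Assume \eqref{e:kpp} and \eqref{e:u0}. For every $\e\in(0,1/2)$ there is $C>0$ such that, for all $|x|\ge1$ and $t>0$,
\begin{align}
u(t,x)&\le\e&&\text{if }\ t\le T_f(|x|)-CE(|x|),\label{e:above}\\
u(t,x)&\ge1-\e&&\text{if }\ t\ge T_f(|x|)+CE(|x|).\label{e:below}
\end{align}
\end{theorem}

The second theorem shows that the formula becomes exact as soon as $g$ grows slightly faster than $\log Y$. Let $\zeta$ be the solution of
\[
\zeta'=f(\zeta),\qquad\zeta(0)=1/2.
\]

\begin{theorem}\label{t:exact}
Assume \eqref{e:kpp}, \eqref{e:u0} and
\begin{equation}\label{e:fast}
\int_0^{1/2}\frac{du}{f(u)\log(1/u)}<\infty,\qquad\text{that is,}\qquad \sup_{\rho\ge1}E(\rho)<\infty .
\end{equation}
Then
\[
\lim_{|x|\to\infty}\ \sup_{t>0}\ \big|u(t,x)-\zeta\big(t-T_f(|x|)\big)\big|=0 .
\]
\end{theorem}

Let us comment on these statements. First, there are three regimes. If $f'(0)<\infty$, the front has a finite speed and \eqref{e:T} gives its delay. If $f'(0)=\infty$ and $\int_0du/f=\infty$, then $T_f$ is unbounded and sublinear, so the front accelerates. If $\int_0du/f<\infty$, then $T_f$ is bounded and the whole space is invaded at once. In the first two regimes $E=o(T_f)$ (Lemma~\ref{l:T}), and in the third one \eqref{e:fast} holds.

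Second, the order of the error in Theorem~\ref{t:main} cannot be improved in general. For $f(u)=u(1-u)$ one has $T_f(\rho)=\rho/2+O(1)$, and the discrepancy is the logarithm in \eqref{e:bramson}. In particular, when the delay is itself logarithmic, Theorem~\ref{t:main} is less precise than \eqref{e:bramson} and than the results of \cite{BH} for $r\ge3$. It gives the delay to leading order, and beyond, whenever the delay is of larger order than $\log t$.

Third, there is no unknown shift in Theorem~\ref{t:exact}. In contrast with the classical case, neither $u_0$ nor $d$ leaves any trace in the limit.

We now list some consequences. In the first two, $f'(0)=1$, a level $\theta\in(0,1)$ is fixed, and $X(t)=|x|$ for an arbitrary point $x$ with $u(t,x)=\theta$. The first one sharpens \eqref{e:BH}, extends it to all dimensions, and answers the question in \cite{BH}.

\begin{corollary}\label{c:theta}
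If $f$ is given by \eqref{e:family} with $1<r<3$, then, as $t\to\infty$,
\[
X(t)=2t-\Theta_rA^\gamma t^\beta+O\big(\log t+t^{2\beta-1}\big),\qquad
\Theta_r=\frac{1+r}{3-r}\left(\frac{\sqrt\pi\,\Gamma\big(\frac1{r-1}+\frac12\big)}{\Gamma\big(\frac1{r-1}\big)}\right)^{\frac{2(r-1)}{r+1}}.
\]
The constant $\Theta_r$ is increasing in $r$, tends to $1$ as $r\to1$, and is asymptotic to $4/(3-r)$ as $r\to3$.
\end{corollary}

For $r<5/3$, the remaining algebraic terms of $X(t)$ are also contained in \eqref{e:T}; see \eqref{e:delay}. The next result determines which delays can occur. We write $\asymp$ for equality up to positive constant factors.

\begin{corollary}\label{c:delays}
If $f'(0)=1$ and $q=1-g$, then, for large $t$,
\[
2t-X(t)\asymp\log t+D(t),\qquad D(t)=\inf_{M\ge0}\Big\{t\,q(M)+\int_0^M\sqrt{q(Y)}\,dY\Big\}.
\]
The function $D$ is concave, nondecreasing and $o(t)$. Conversely, for every concave, nondecreasing function $D_0\geq0$ on $[0,\infty)$ with $D_0(t)=o(t)$, there is an $f$ satisfying \eqref{e:kpp} and $f'(0)=1$ for which $2t-X(t)\asymp\log t+D_0(t)$.
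\end{corollary}

The basic examples with infinite slope are the Gompertz law and its powers.

\begin{corollary}\label{c:gompertz}
Let $f$ satisfy \eqref{e:kpp} and $f(u)=u\log^\alpha(1/u)$ on $(0,1/2]$, with $0<\alpha\le1$. Then Theorem~\ref{t:exact} applies. As $\rho\to\infty$, we have $T_f(\rho)=\log\big(\rho^2/(4\log2)\big)+o(1)$ if $\alpha=1$, while if $\alpha<1$,
\[
T_f(\rho)=\frac{2-\alpha}{2(1-\alpha)}\left(\frac{\sqrt\pi\,\Gamma(1+\frac1\alpha)}{\Gamma(\frac12+\frac1\alpha)}\right)^{\frac{\alpha}{2-\alpha}}\Big(\frac\rho2\Big)^{\frac{2(1-\alpha)}{2-\alpha}}-\frac{(\log2)^{1-\alpha}}{1-\alpha}+o(1).
\]
\end{corollary}

Finally, consider a branching Brownian motion on $\R$, started from one particle at the origin. Particles move with generator $\partial_x^2$ and split at rate one into $N\ge2$ children, where $N$ is random. We assume that the population does not explode, and we let $\cM_t$ be the position of the rightmost particle. By McKean's formula \cite{McKean}, $\mathbb P(\cM_t>x)$ solves \eqref{e:main} with
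\[
f(u)=1-u-\mathbb E(1-u)^N,\qquad u_0=\1_{(-\infty,0)}.
\]
This $f$ is concave, so Theorem~\ref{t:main} locates $\cM_t$ with no moment assumption on $N$. Theorem~\ref{t:exact} gives a limit law.

\begin{corollary}\label{c:bbm}
If $\sum_{n\ge2}\big(n\log n\ \mathbb E\min\{N,n\}\big)^{-1}<\infty$, then $t-T_f((\cM_t)_+)$ converges in law, as $t\to\infty$, to a random variable with distribution function $\zeta$. For example, if $\mathbb P(N=n)=1/(n(n-1))$ for $n\geq 2$, then $e^{-t}\cM_t^2/4$ converges in law to a standard exponential variable.
\end{corollary}

\subsection*{Related works}
The closest works are \cite{BHR,BH}. They grew out of the study of the nonlocal Fisher-KPP equation with a heavy-tailed kernel, where algebraic delays were also found by Penington \cite{Penington}. The idea that the delay is governed by a Hamilton-Jacobi equation whose solution switches between the two roots of a quadratic polynomial comes from \cite{BH}, where it is carried out in self-similar variables. The general use of Hamilton-Jacobi equations for KPP fronts goes back to Freidlin \cite{Freidlin} and to Evans and Souganidis \cite{ES}. Theorem~\ref{t:main} may be read as an error estimate for such an approximation, in the spirit of the $\e\log\e$ vanishing viscosity rate of Chaintron and Daudin \cite{CD}, although the settings and the proofs are different.

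Acceleration is known to be produced by slowly decaying data \cite{HR,BCZ} and by fat-tailed dispersal \cite{Garnier}. In Theorem~\ref{t:exact} it is produced by the reaction alone. As in \cite{HR}, the limiting profile solves the reaction ODE. Instantaneous invasion for $f(u)=u^p$, $p<1$, was proved by Aguirre and Escobedo \cite{AE}. The growth of branching processes with infinite mean and no spatial motion was studied by Grey \cite{Grey}; see also \cite{FM}.

Our lower bound uses the steepness argument of Kolmogorov, Petrovskii and Piskunov \cite{KPP}, together with a conserved weighted mass that plays the role of the first moment in \cite{HNRR}. The upper bound rests on a decomposition of $u$ by successive truncations of $f$, which appears to be new.

\subsection*{Organization and notation}
Section~\ref{s:waves} explains the formula and constructs the barriers. The bounds \eqref{e:above} and \eqref{e:below} are proved in Sections~\ref{s:upper} and~\ref{s:lower}, and Theorem~\ref{t:exact} in Section~\ref{s:exact}. The corollaries are derived in Section~\ref{s:cor}.

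Constants $C$ may change from line to line. They may depend on $f$, $d$ and $u_0$, but not on the parameters $M$, $Y$, $s$, $j$, $J$ introduced below. We put $h=\log2$, and we use the slowness $s=1/c$ in place of the speed. We set
\begin{gather*}
s_M=\frac1{2\sqrt{g(M)}},\qquad
b_s(Y)=\frac{(1-4s^2g(Y))_+^{1/2}}{g(Y)},\qquad
m_s(Y)=\frac{2s^2}{1+(1-4s^2g(Y))_+^{1/2}},\\
\sigma(s)=\int_h^\infty b_s\,dY,\qquad \tau(Y)=\int_h^Y\frac{dY'}{g(Y')},\qquad\tau_\infty=\tau(\infty).
\end{gather*}
Then $T_f(\rho)=\inf_{s>0}\{s\rho+\sigma(s)\}$ and $\zeta(-\tau(Y))=e^{-Y}$. If $\tau_\infty<\infty$, we put $\zeta=0$ on $(-\infty,-\tau_\infty]$. Note that $b_{s_M}=0$ on $[M,\infty)$.

\section{Two families of traveling barriers}\label{s:waves}

We start with the heuristics. The function $Y=-\log u$, which we call the level, solves $Y_t=\Delta Y-|\nabla Y|^2-g(Y)$. Drop the Laplacian and look for solutions that depend only on $\xi=sx_1-t$. The slope $\lambda=Y_\xi$ then solves
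\begin{equation}\label{e:quadratic}
s^2\lambda^2-\lambda+g(Y)=0 .
\end{equation}
For $s=s_M$ this has real roots on $[0,M]$, namely $1/m_s$ and $1/(b_s+m_s)$, and they merge at $Y=M$. A characteristic leaves the support of $u_0$ at $\xi\approx0$. It climbs to level $M$ along the larger root and returns to level $h$ along the smaller one. In total $\xi$ decreases by about $\int_h^Mb_s=\sigma(s)$, so the characteristic arrives at time $sx_1+\sigma(s)$. The earliest arrival is $T_f$.

The difficulty is that the Laplacian cannot be estimated pointwise. For a general $g$, the first order equation has shocks and no scaling. We therefore use the two roots only to build exact barriers, one value of $M$ at a time.

\subsection{Preliminaries}

\begin{lemma}\label{l:T}
The function $T_f$ is concave and nondecreasing, with $0\le T_f(\rho)\le\min\{s_h\rho,\tau_\infty\}$. The infimum defining it may be restricted to $s=s_M$ with $h\le M<\infty$. For $\rho\ge1$ and $|a|\le\rho$,
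\begin{equation}\label{e:slope}
\frac{T_f(\rho)}\rho\le s_{\sqrt\rho}+\frac{C}{\sqrt\rho},\qquad |T_f(\rho+a)-T_f(\rho)|\le|a|\frac{T_f(\rho)}{\rho}.
\end{equation}
If $T_f$ is unbounded, then $E=o(T_f)$.
\end{lemma}

\begin{proof}
We have $\sigma\le\tau_\infty$, $\sigma(s)=0$ for $s\ge s_h$, and $\sigma(s)=\infty$ for $0<s<\inf_Ms_M$. Also, $\sigma$ is right-continuous by monotone convergence. This gives the first two claims. The first bound in \eqref{e:slope} follows from $\sigma(s_M)\le\tau(M)\le M/g(h)$ with $M=\sqrt\rho$. The second follows from concavity and $T_f(0)=0$.

By distinguishing whether $4s^2g\le1/2$ or not, we see that $1/g\le\sqrt2\,b_s+8s^2$. Integrating over $[h,\rho]$ and minimizing over $s\le s_h$ gives $\tau(\rho)\le CT_f(\rho)$. The last claim follows because $E(\rho)\le E(K)+\tau(\rho)/K$ for every $K\ge1$.
\end{proof}

For $M\ge h$ we define the truncations
\[
g_M(Y)=g(\min\{Y,M\}),\qquad f_M(u)=u\,g_M(\log(1/u)),
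\]
and we extend $f_M$ by zero for $u\ge1$. Then $f_M$ is Lipschitz, it increases with $M$, and it equals $f$ on $[e^{-M},1]$. Since $f_M(u)/u$ is nonincreasing, $f_M$ is subadditive. Hence a sum of nonnegative supersolutions for $f_M$ is again a supersolution.

Let $u^M$ be the solution of \eqref{e:main} with $f_M$ in place of $f$ and with the same initial data. By comparison, $u^M\le u^{M'}\le u$ for $M\le M'$. The following observation is the basis of the upper bound.

\begin{lemma}\label{l:diff}
Let $v=u$, or $v=u^{M'}$ with $M'\ge M$, and let $w=v-u^M$. Then $0\le w\le Ct$, and
\[
w_t-\Delta w\le f_M(w)\qquad\text{on }\{v>e^{-M}\}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Duhamel's formula, since $f$ is bounded. On the given set, the reaction term of $v$ is $f_M(v)$, which is at most $f_M(u^M)+f_M(w)$.
\end{proof}

We use the maximum principle in the following form. Suppose that $z$ is bounded and continuous on $(0,\infty)\times\R^d$, that $\sup_xz_+(t,x)\to0$ as $t\to0$, and that $z_t-\Delta z\le Kz$ in the sense of distributions on $\{z>0\}$, for some constant $K$. Then $z\le0$.

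\subsection{The steep waves}
Fix $M\ge h$ and put
\[
G=\frac{g_M}{g(M)},\qquad p_\pm=1\pm\sqrt{1-G}.
\]
Multiplying $t$ by $g(M)$ and $x$ by $\sqrt{g(M)}$ replaces $g_M$ by $G$ in the equation. In these variables, $e^{-y(x_1-2t)}$ with $y'=p(y)$ is an exact solution if
\begin{equation}\label{e:riccati}
p\,p'=p^2-2p+G=(p-p_-)(p-p_+).
\end{equation}

\begin{lemma}\label{l:steep}
The solution of \eqref{e:riccati} with $p=1$ on $[M,\infty)$ extends to $[0,\infty)$ and satisfies $1\le p\le p_+$. Moreover, for all $Y\ge0$,
\begin{equation}\label{e:length}
0\le\int_0^Y\Big(\frac1p-\frac1{p_+}\Big)\le3+2\log(1+M).
\end{equation}
\end{lemma}

\begin{proof}
We solve backward from $Y=M$. The right side of \eqref{e:riccati} is nonpositive at $p=1$, so $p\ge1$. Given $Y_1<M$, it is nonnegative at the constant value $p=p_+(Y_1)$ for all $Y\ge Y_1$, because $G$ is nondecreasing. Hence $p(Y_1)\le p_+(Y_1)$. It follows that $p$ is nonincreasing, with values in $[1,2]$.

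Let $\delta=p_+-p$ and $\eta=1/(1+M)$. The integrand in \eqref{e:length} lies between $0$ and $\delta$, and it vanishes beyond $M$. We have $p-p_-=(p-1)+(p_+-1)\ge\max\{p-1,\delta\}$. Thus, wherever $\delta>\eta$,
\[
\delta\max\{p-1,\eta\}\le\delta(p-p_-)=-pp'\le-2p'.
\]
Therefore
\[
\int_0^M\delta\le\eta M+2\int_0^1\frac{dw}{\max\{w,\eta\}}\le3+2\log(1+M).\qedhere
\]
\end{proof}

Let $y'=p(y)$ with $y(0)=0$. Put $S(z)=e^{-y(z)}$ for $z\ge0$ and $S(z)=1$ for $z\le0$. With $s=s_M$, the \emph{steep wave}
\[
S_M(t,x)=S\Big(\frac{s(x_1-L)-t}{2s^2}\Big)
\]
is a supersolution for $f_M$, and it lies above $u_0$ at $t=0$. Hence $u^M\le S_M$. Since $2s^2/p_+=m_s$ on $[0,M]$, we deduce from \eqref{e:length} that, at the point $x$, the wave $S_M$ reaches the value $e^{-M'}$, where $0<M'\le M$, no earlier than
\begin{equation}\label{e:steeptime}
s(x_1-L)-\int_0^{M'}m_s-2s^2\big(3+2\log(1+M)\big).
\end{equation}

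\subsection{The slow waves}
For $0\le s\le s_M$, let
\[
\lambda_s=\frac{2g_M}{1+\sqrt{1-4s^2g_M}}
\]
be the smaller root of \eqref{e:quadratic}, with $g_M$ in place of $g$. It is continuous and nondecreasing in $Y$, and it satisfies
\begin{equation}\label{e:lambda}
g_M\le\lambda_s\le\min\Big\{2g_M,\frac1{2s^2}\Big\},\qquad\text{and}\qquad \frac1{\lambda_s}=b_s+m_s\ \text{ on }(0,M].
\end{equation}
Since $g_M(Y)\le C_M\min\{Y,1\}$, the positive solutions of $y'=\lambda_s(y)$ are defined on all of $\R$. They are $C^1$, increasing and convex. We call $W(t,x)=e^{-y(sx_1-t)}$ a \emph{slow wave} for $f_M$ with slowness $s$. It is a supersolution, because in the sense of distributions
\[
W_t-\Delta W-f_M(W)=\big(y'+s^2y''-s^2(y')^2-g_M(y)\big)W=s^2y''W\ge0 .
\]
At a fixed point $x$, the wave $W$ takes the time $\int_{Y}^{Y'}1/\lambda_s$ to grow from $e^{-Y'}$ to $e^{-Y}$. In particular, for $Y\le M$ and $n\ge1$,
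\begin{equation}\label{e:amplitude}
W(t_1,x)\le e^{-Y}\quad\Longrightarrow\quad W(t,x)\le\frac{e^{-Y}}n\ \ \text{ for }t\le t_1-\frac{\log n}{g(Y)}.
\end{equation}

\section{The upper bound: proof of \eqref{e:above}}\label{s:upper}

We write $u$ as a telescoping sum of the layers $u^{M+1}-u^M$ and bound each layer by one slow wave. Adding $n$ waves at level $Y$ costs a time $\log n/g(Y)$, by \eqref{e:amplitude}. Adding them all at the front would give an error $O(\log|x|)$, which is too crude when $g$ is unbounded. Instead, we regroup the waves on the way down, so that only polynomially many in $Y$ remain at level $Y$. This is done along the levels
\[
Y_j=2^{2^j},\qquad\text{with costs}\qquad\delta_j=\frac{\log Y_j}{g(Y_j)},\qquad j\ge0 .
\]
In this section we only use that $u_0=0$ on $\{x_1>L\}$.

\begin{proposition}\label{p:upper}
For $j\ge0$ and $\rho\ge0$, let $I_j(\rho)$ be $\delta_j$ plus the sum of the $\delta_i$ over all $i\ge j$ with $\tau(Y_i)<T_f(\rho)$. If $\rho=x_1-L\ge0$, then
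\[
u(t,x)\le2e^{-Y_j}\qquad\text{for }\ 0<t<T_f(\rho)-\tau(Y_j)-CI_j(\rho).
\]
\end{proposition}

We first deduce the upper bound in Theorem~\ref{t:main}.

\begin{proof}[Proof of \eqref{e:above}]
Since $g$ is nondecreasing, $\delta_i\le2\int_{\sqrt{Y_i}}^{Y_i}dY/(Yg)$, and these intervals do not overlap. Hence
\begin{equation}\label{e:Itail}
I_j(\rho)\le4\int_{\sqrt{Y_j}}^\infty\frac{dY}{Yg(Y)} .
\end{equation}
Moreover, if $1\le\rho\le Y_i$ and $\tau(Y_i)<T_f(\rho)$, then $\int_\rho^{Y_i}dY/(Yg)\le\tau(Y_i)/\rho\le s_h$. Thus $I_j(\rho)\le\delta_j+2E(\rho)+2s_h$ for $\rho\ge1$.

Fix $j$ with $2e^{-Y_j}\le\e$, and rotate the coordinates so that $x_1=|x|$. For $|x|\ge L+1$, the claim follows from Proposition~\ref{p:upper} and \eqref{e:slope}. For smaller $|x|$ it is vacuous once $C$ is large.
\end{proof}

\subsection{The bound on one layer}

\begin{lemma}\label{l:layer}
Let $M\ge1$ and $s=s_{M+1}$. There is a slow wave $W$ for $f_{M+1}$ such that $u^{M+1}-u^M\le W$. For $0<Y\le M$, it reaches the value $e^{-Y}$ at the point $x$ no earlier than
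\[
s(x_1-L)+\int_Y^\infty b_s-\int_0^Ym_s-C\frac{\log(M+1)}{g(M)} .
\]
\end{lemma}

\begin{proof}
Let $W$ be the slow wave with slowness $s$ that equals $e^{-M}$ on the same space-time hyperplane as $S_{M+1}$. Behind this hyperplane, $W\ge e^{-M}$. Ahead of it, as functions of $sx_1-t$, the slope of $-\log W$ is at most $1/(2s^2)$ and the slope of $-\log S_{M+1}$ is at least $1/(2s^2)$. Therefore
\[
\min\{e^{-M},S_{M+1}\}\le W\qquad\text{everywhere}.
\]
Let $w=u^{M+1}-u^M$. Wherever $u^{M+1}\le e^{-M}$, we have $w\le u^{M+1}\le\min\{e^{-M},S_{M+1}\}\le W$. Hence $u^{M+1}>e^{-M}$ on the set $\{w>W\}$. By Lemma~\ref{l:diff}, $w$ is a subsolution for $f_M$, and thus for $f_{M+1}$, on that set. The maximum principle gives $w\le W$.

The time at which $W$ reaches $e^{-M}$ is bounded below by \eqref{e:steeptime}, applied to $S_{M+1}$. The wave then needs the time $\int_Y^M(b_s+m_s)$ to reach $e^{-Y}$. The claim follows, since $\int_M^\infty b_s=\int_M^{M+1}b_s\le1/g(M)$ and $4s^2\le1/g(M)$.
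\end{proof}

\subsection{The proof of Proposition~\ref{p:upper}}
Fix an integer $J$. For $0\le j\le J$ and $0\le s\le s_{Y_j}$, let
\[
\Phi_j(s)=\int_{Y_j}^{Y_J}b_s-\int_0^{Y_j}m_s,\qquad
\cT_j(x)=\min_{0\le s\le s_{Y_j}}\big\{s(x_1-L)+\Phi_j(s)\big\}.
\]
By \eqref{e:lambda},
\begin{equation}\label{e:Phi}
\Phi_j(s)=\Phi_{j+1}(s)+\int_{Y_j}^{Y_{j+1}}\frac{dY}{\lambda_s}\qquad\text{for }0\le s\le s_{Y_{j+1}}.
\end{equation}
Set $R_j=u-u^{Y_j}$ and $e_j=C_0\sum_{i=j}^{J-1}\delta_i$, where $C_0$ is a large constant.

\begin{lemma}\label{l:chain}
For $0\le j\le J$ and all $x\in\R^d$, we have $R_j(t,x)\le e^{-Y_j}$ whenever $0<t<\cT_j(x)-e_j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. For $j=J$ there is nothing to prove, because $\cT_J\le\Phi_J(0)=0$. Assume the claim for $j+1$. Write $Y'=Y_{j+1}=Y_j^2$, and fix a point $\bar x\in\R^d$. We have
\begin{equation}\label{e:telescope}
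R_j=R_{j+1}+\sum_{M=Y_j}^{Y'-1}\big(u^{M+1}-u^M\big).
\end{equation}

\emph{Step 1: finitely many waves dominate $R_{j+1}$.} Let $n=(Y')^2$ and $\varsigma_k=ks_{Y'}/n$ for $0\le k\le n$. Define
\[
t_k=\min\Big\{s(\bar x_1-L)+\Phi_{j+1}(s)\ :\ 0\le s\le s_{Y'},\ |s-\varsigma_k|\le\frac{s_{Y'}}n\Big\}-e_{j+1}.
\]
Let $W_k$ be the slow wave for $f_{Y'}$ with slowness $\varsigma_k$ that equals $e^{-Y'}$ on the hyperplane $t=t_k+\varsigma_k(x_1-\bar x_1)$. Let $W=\sum_kW_k$, which is a supersolution for $f_{Y'}$.

Suppose that $R_{j+1}(t,x)>e^{-Y'}$. By the induction hypothesis, there is $s\in[0,s_{Y'}]$ with
\[
t\ge s(x_1-\bar x_1)+s(\bar x_1-L)+\Phi_{j+1}(s)-e_{j+1}.
\]
Round $s$ to a neighboring $\varsigma_k$, downward if $x_1\ge\bar x_1$ and upward otherwise. Then $t\ge\varsigma_k(x_1-\bar x_1)+t_k$, and so $W(t,x)\ge W_k(t,x)\ge e^{-Y'}$.

Now consider $z=R_{j+1}-\max\{W,e^{-Y'}\}$. On the set $\{z>0\}$, we have just shown that $z=R_{j+1}-W$. On this set we also have $u\ge R_{j+1}>e^{-Y'}$, so $R_{j+1}$ is a subsolution for $f_{Y'}$ there, by Lemma~\ref{l:diff}. The maximum principle gives $z\le0$. Hence
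\begin{equation}\label{e:net}
R_{j+1}\le e^{-Y'}+\sum_{k=0}^nW_k .
\end{equation}

\emph{Step 2: the arrival times at $\bar x$.} Let $s\in[0,s_{Y'}]$ satisfy $|s-\varsigma_k|\le s_{Y'}/n$. On $[Y_j,Y']$ we have $4g|s^2-\varsigma_k^2|\le2/n$. Since $1/\lambda_s=(1+\sqrt{1-4s^2g})/(2g)$, it follows that
\[
\int_{Y_j}^{Y'}\Big|\frac1{\lambda_s}-\frac1{\lambda_{\varsigma_k}}\Big|\le Y'\,\frac{\sqrt{2/n}}{2g(Y_j)}\le\frac1{g(Y_j)} .
\]
The wave $W_k$ reaches $e^{-Y_j}$ at $\bar x$ at time $t_k+\int_{Y_j}^{Y'}1/\lambda_{\varsigma_k}$. By the last estimate and \eqref{e:Phi}, this is no earlier than
\begin{equation}\label{e:arrival}
\cT_j(\bar x)-e_{j+1}-C\delta_j .
\end{equation}
Each layer in \eqref{e:telescope} lies below the slow wave given by Lemma~\ref{l:layer}. That wave also reaches $e^{-Y_j}$ at $\bar x$ no earlier than \eqref{e:arrival}, because $Y_j\le M$ and $M+1\le Y_j^2\le Y_J$.

\emph{Step 3: summation.} By \eqref{e:telescope} and \eqref{e:net}, $R_j$ is bounded by $e^{-Y'}$ plus at most $2Y_j^4$ slow waves. Suppose that $t$ precedes \eqref{e:arrival} by at least $\log(4Y_j^4)/g(Y_j)\le6\delta_j$. Then each of these waves is at most $e^{-Y_j}/(4Y_j^4)$ at $(t,\bar x)$, by \eqref{e:amplitude}. As $e^{-Y'}\le e^{-Y_j}/2$, we obtain $R_j(t,\bar x)\le e^{-Y_j}$. This is the claim for $j$, with $C_0=C+6$.
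\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Let $J\ge j$. For $s=s_{Y_j}$ we have $\Phi_j(s)=-\int_0^{Y_j}m_s$. Thus \eqref{e:steeptime} shows that $u^{Y_j}\le S_{Y_j}\le e^{-Y_j}$ for $t<\cT_j(x)-C\delta_j$. Together with Lemma~\ref{l:chain}, this gives
\begin{equation}\label{e:almost}
u(t,x)\le2e^{-Y_j}\qquad\text{for }0<t<\cT_j(x)-e_j-C\delta_j .
\end{equation}

It remains to compare $\cT_j$ with $T_f$. Let $s\le s_{Y_j}$. Then $b_s+m_s\le1/g$ on $[h,Y_j]$, and $m_s\le2s^2\le1/g(Y_j)$. Hence
\[
s\rho+\Phi_j(s)\ge F(s)-\tau(Y_j)-\frac1{g(Y_j)},\qquad\text{where }F(s)=s\rho+\int_h^{Y_J}b_s .
\]
For $s\ge s_{Y_J}$, we have $F(s)=s\rho+\sigma(s)\ge T_f(\rho)$. On $[0,s_{Y_J}]$ the function $F$ is concave, and $F(0)=\tau(Y_J)$. Therefore
\[
\cT_j(x)\ge\min\{T_f(\rho),\tau(Y_J)\}-\tau(Y_j)-C\delta_j .
\]
Take the first $J\ge j$ with $\tau(Y_J)\ge T_f(\rho)$. If there is none, let $J\to\infty$ and recall that $T_f\le\tau_\infty$. In both cases $e_j\le C_0I_j(\rho)$, and the proposition follows from \eqref{e:almost}.
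\end{proof}

\section{The lower bound: proof of \eqref{e:below}}\label{s:lower}

In this section we only use that $u_0\not\equiv0$. We need two results of Aronson and Weinberger \cite{AW}, applied to a smooth monostable non-linearity that lies below $f$ and has positive slope at zero.
\begin{enumerate}
\item[(A1)] There is $c_0>0$ such that $\inf_{|x|\le c_0t}u(t,x)\to1$ as $t\to\infty$.
\item[(A2)] For all $\eta,\e>0$ there is $C$ with the following property: if $u(t_1,\cdot)\ge\eta$ on the unit ball centered at $x$, then $u(t,x)\ge1-\e$ for all $t\ge t_1+C$.
\end{enumerate}

For each $\rho\ge2$, Lemma~\ref{l:T} allows us to fix a slowness $s(\rho)$, of the form $s_M$ with $M\ge h$, such that
\begin{equation}\label{e:srho}
s(\rho)\rho+\sigma(s(\rho))\le T_f(\rho)+\frac1\rho,\qquad\text{and hence}\qquad s(\rho)\le s_{\sqrt\rho}+\frac C{\sqrt\rho}.
\end{equation}
The error in the lower bound is
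\[
\omega(\rho)=\frac1{\sqrt{g(\sqrt\rho)}}\Big(1+\int_1^{\sqrt\rho}\frac{dY}{Y\sqrt{g(Y)}}\Big)+\frac{\log\rho}{\sqrt\rho}.
\]
Since $g$ is nondecreasing, $\omega\le CE$. If \eqref{e:fast} holds, then $g\to\infty$, and $\omega(\rho)\to0$ by dominated convergence.

\begin{proposition}\label{p:lower}
For every $t_0>0$ there are $\eta,C>0$, depending on $t_0$, with the following property. Let $\rho\ge2$, $Y\ge h$ and $0<t\le(s_h+1)\rho$. If
\[
t\ge T_f(\rho)-\int_h^Yb_{s(\rho)}+C\omega(\rho),
\]
then $u(t_0+t,x)\ge\eta e^{-Y}$ for all $|x|\le\rho$.
\end{proposition}

\begin{proof}[Proof of \eqref{e:below}]
Take $t_0=1$, $Y=h$, $\rho=|x|+1$ and $t=T_f(\rho)+C\omega(\rho)$. For large $|x|$ we have $t\le(s_h+1)\rho$, because $\omega=O(\log\rho)$. Thus $u(1+t,\cdot)\ge\eta/2$ on the unit ball centered at $x$, and (A2) gives the claim. For bounded $|x|$, the claim follows from (A1).
\end{proof}

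\subsection{The truncated problem on the line}
Fix $M\ge h$, and let $G$, $p_\pm$, $p$, $y$ and $S$ be as in Section~\ref{s:waves}. We first construct an exact wave that follows the smaller root.

\begin{lemma}\label{l:P}
There is a nondecreasing solution $P$ of \eqref{e:riccati} on $(0,\infty)$ with $0<P\le p_-$. For $h\le Y\le Y'$ and $Y'\ge2$, it satisfies
\begin{equation}\label{e:Plength}
\int_Y^{Y'}\Big(\frac1P-\frac1{p_-}\Big)\le2+\log\frac{4Y'}{G(h/2)} .
\end{equation}
\end{lemma}

\begin{proof}
For $\e>0$, solve \eqref{e:riccati} forward from $P_\e(\e)=p_-(\e)$. The constant $p_-(\e)$ is a subsolution for $Y\ge\e$, and the constant $p_-(Y_1)$ is a supersolution for $Y\le Y_1$. Hence $p_-(\e)\le P_\e\le p_-$, and $P_\e$ is nondecreasing.

Let $Y\ge2\e$. If $P_\e(Y)\le G(Y/2)/4$, then $P_\e'=P_\e-2+G/P_\e\ge2$ on $[Y/2,Y]$, and so $P_\e(Y)\ge Y$. Thus $P_\e(Y)\ge\min\{G(Y/2)/4,Y\}$. We can therefore pass to the limit along a sequence $\e\to0$. The limit $P$ satisfies $P(h)\ge G(h/2)/4$.

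On the set where $P>1-1/Y'$, the integrand in \eqref{e:Plength} is at most $1/P-1\le2/Y'$. This set contributes at most $2$. Elsewhere we use \eqref{e:riccati} to write
\[
\frac1P-\frac1{p_-}=\frac{P'}{p_-(p_+-P)}\le\frac{P'}{P(1-P)}=\Big(\log\frac P{1-P}\Big)'.
\]
This part contributes at most $\log Y'+\log(1/P(h))$.
\end{proof}

Since $P\le p_-\le G\le C_MY$, the equation $(-\log U)'=P(-\log U)$ defines a decreasing function $U:\R\to(0,1)$. The function $U(x-2t)$ is a traveling wave of
\begin{equation}\label{e:V}
V_t=V_{xx}+V\,G(\log(1/V)).
\end{equation}
Let $V$ be the solution of \eqref{e:V} with $V(0,\cdot)=\1_{(-\infty,0)}$. It is nonincreasing in $x$. The difference between $V$ and any translate of the wave solves a linear equation with bounded coefficients. It is initially positive for $x<0$ and negative for $x>0$, and no new sign change can appear. This gives the classical steepness property (\cite{KPP}, \cite[Chapter~3]{Br83}; see \cite{Angenent} for bounded measurable coefficients): for $t>0$ and $a,x_*\in\R$,
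\begin{equation}\label{e:steepness}
V(t,x_*)\ge U(x_*+a)\quad\Longrightarrow\quad V(t,x)\ge U(x+a)\ \text{ for all }x\le x_* .
\end{equation}

\begin{lemma}\label{l:line}
There is an absolute constant $C$ such that, for all $t>0$ and $Y\ge h$,
\[
V(t,x)\ge e^{-Y}\qquad\text{if}\quad x\le2t-\int_Y^\infty\Big(\frac1{p_-}-\frac1{p_+}\Big)-C\log\frac{t+2}{G(h/2)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: at some point, $V$ is not much smaller than the steep wave.} For $z\geq0$, let $\kappa(z)=p(y(z))-1\in[0,1]$. Let $H$ be the bounded solution of
\[
H_t=H_{zz}-2\kappa H_z\ \ \text{ for }z>0,\qquad H(t,0)=0,\qquad H(0,\cdot)=\1_{(0,1)}.
\]
Then $0\le H\le\min\{1,e^{3t+1-z}\}$, by comparison. The product $v=SH$ solves $v_t=v_{zz}+2v_z+G(y(z))v$. Since $v\le S=e^{-y}$, we have $G(y)\le G(\log(1/v))$. Hence $v$ is a subsolution of \eqref{e:V} in the frame $z=x-2t+1$, and
\[
V(t,2t+z-1)\ge S(z)H(t,z)\qquad\text{for }z\ge0 .
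\]

Let $\varphi$ solve $\varphi'+2\kappa\varphi=1$ with $\varphi(0)=0$. Then $(1-e^{-2z})/2\le\varphi\le z$, and
\[
\frac d{dt}\int_0^\infty H\varphi\,dz=-\int_0^\infty H_z(\varphi'+2\kappa\varphi)\,dz=-\int_0^\infty H_z\,dz=0 .
\]
Therefore $\int_0^\infty zH(t,z)\,dz\ge\int_0^1\varphi\,dz\ge1/4$. With $\ell=4t+8$, the region $z>\ell$ contributes at most $(\ell+1)e^{3t+1-\ell}\le1/8$ to this integral. So there is $z_*\in[0,\ell]$ with $H(t,z_*)\ge1/(4\ell^2)$. Put
\[
x_*=2t+z_*-1,\qquad Y'=y(z_*)+\log(4\ell^2)\in[2,3\ell].
\]
Then $V(t,x_*)\ge e^{-Y'}$. Moreover, since $1\le p\le p_+$,
\begin{equation}\label{e:zstar}
z_*=\int_0^{y(z_*)}\frac1p\ge\int_0^{Y'}\frac1{p_+}-\log(4\ell^2).
\end{equation}

\emph{Step 2: back to level $Y$.} If $Y'\le Y$, then $V(t,x)\ge e^{-Y}$ for all $x\le2t-1$, and we are done. Otherwise, apply \eqref{e:steepness} to the translate of $U$ that equals $e^{-Y'}$ at $x_*$. It gives $V(t,x)\ge e^{-Y}$ for $x\le x_*-\int_Y^{Y'}1/P$. By \eqref{e:zstar} and \eqref{e:Plength},
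\[
x_*-\int_Y^{Y'}\frac1P\ge2t-\int_Y^{Y'}\Big(\frac1{p_-}-\frac1{p_+}\Big)-3-\log(4\ell^2)-\log\frac{12\ell}{G(h/2)} .
\]
The last integrand is nonnegative on $(0,\infty)$, so the lemma follows.
\end{proof}

We now undo the scaling. With $s=s_M$, the function $V_M(t,x)=V(g(M)t,\sqrt{g(M)}\,x)$ solves the one-dimensional equation with non-linearity $f_M$. We multiply the condition in Lemma~\ref{l:line} by $2s^2=1/(2g(M))$. We use that $2s^2(1/p_--1/p_+)=b_s$, that $G(h/2)=4s^2g(h/2)$, and that $s^2\log(2+1/s)\le Cs$. The result is
\begin{equation}\label{e:VM}
V_M(t,x)\ge e^{-Y}\qquad\text{if}\quad t\ge sx+\int_Y^\infty b_s+Cs^2\log(2+t)+Cs ,
\end{equation}
where $C$ does not depend on $M$ or $Y$.

\subsection{The proof of Proposition~\ref{p:lower}}

\emph{Step 1: a radial subsolution.} Suppose that $a(t)$ is positive and continuous, that $\eta\in(0,1)$, and that
\begin{equation}\label{e:core}
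u(t_0+t,x)\ge\eta\qquad\text{for }t\ge0\text{ and }|x|\le a(t).
\end{equation}
Let $B(t)=(d-1)\int_0^t1/a$ and $\underline u(t,x)=\eta V_M(t,|x|+B(t))$. In the region $|x|>a(t)$,
\[
\underline u_t-\Delta\underline u-f_M(\underline u)=\eta\,\partial_xV_M\Big(B'(t)-\frac{d-1}{|x|}\Big)+\eta f_M(V_M)-f_M(\eta V_M)\le0 .
\]
In addition, $\underline u\le\eta$ everywhere, and $\underline u(0,\cdot)=0$. Since $u$ is a supersolution for $f_M$, comparison gives $u(t_0+t,x)\ge\underline u(t,x)$. By \eqref{e:VM}, for $s=s_M$ and $Y\ge h$,
\begin{equation}\label{e:radial}
u(t_0+t,x)\ge\eta e^{-Y}\qquad\text{if}\quad t\ge s|x|+\int_Y^\infty b_s+sB(t)+Cs^2\log(2+t)+Cs .
\end{equation}

\emph{Step 2: the choice of $a$.} By (A1) and the positivity of $u$, condition \eqref{e:core} holds with $a(t)=c_0(1+t)$ and some $\eta>0$. For this choice, $B(t)\le C\log(2+t)$. Apply \eqref{e:radial} with $Y=h$ and $M=\sqrt{1+t}$, for which $\sigma(s_M)\le C\sqrt{1+t}$. For all large $t$, we get $u(t_0+t,x)\ge\eta/2$ on the ball $|x|\le t/(2s_M)$. Using positivity again for bounded $t$, we see that \eqref{e:core} holds, for a smaller $\eta$, with
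\[
a(t)=\frac{1+t}2\sqrt{g\big(\sqrt{1+t}\big)},\qquad\text{so that}\qquad B(t)=4(d-1)\int_1^{\sqrt{1+t}}\frac{dY}{Y\sqrt{g(Y)}} .
\]

\emph{Step 3: conclusion.} Apply \eqref{e:radial} with this $a$ and with $s=s(\rho)$. For $t\le(s_h+1)\rho$ we have
\[
B(t)\le C+C\int_1^{\sqrt\rho}\frac{dY}{Y\sqrt{g(Y)}},\qquad
\frac{\log\rho}{g(\sqrt\rho)}\le\frac2{\sqrt{g(\sqrt\rho)}}\int_1^{\sqrt\rho}\frac{dY}{Y\sqrt{g(Y)}} .
\]
By the second bound in \eqref{e:srho}, the last three terms in \eqref{e:radial} are then at most $C\omega(\rho)$. By the first bound in \eqref{e:srho}, for $|x|\le\rho$ the other two terms add up to at most $T_f(\rho)+1/\rho-\int_h^Yb_s$. This proves the proposition. \qed

\section{Convergence to the profile: Theorem~\ref{t:exact}}\label{s:exact}

Assume \eqref{e:fast}. Then $g\to\infty$, so $s(\rho)\to0$ by \eqref{e:srho}. We record three consequences, as $\rho\to\infty$. First, $\int_h^Yb_{s(\rho)}\to\tau(Y)$ for each $Y$. Second, $T_f(\rho)\to\tau_\infty$, because $\sigma(s(\rho))-1/\rho\le T_f(\rho)\le\tau_\infty$. Third, $T_f(\rho+a)-T_f(\rho)\to0$ for each fixed $a$, by \eqref{e:slope}. We also have $\tau(Y+a)-\tau(Y)\to0$ as $Y\to\infty$.

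Let $|x_n|\to\infty$. By parabolic regularity, along a subsequence,
\[
u\big(T_f(|x_n|)+t,\,x_n+x\big)\to v(t,x)
\]
locally uniformly in $(-\tau_\infty,\infty)\times\R^d$, where $v$ is a bounded weak solution of \eqref{e:main}. We show that $v=\zeta(t)$. To do so, we compare $v$ with positive solutions of $\zeta'=f(\zeta)$. This is allowed because $f$ lies above each $f_M$ and is Lipschitz away from zero.

\emph{Lower bound.} Fix $t_0>0$ and $Y\ge h$. Proposition~\ref{p:lower}, with $\rho=|x_n+x|$, gives $v(t,x)\ge\eta e^{-Y}$ for all $x$ and all $t>t_0-\tau(Y)$. For these $t$, comparison yields
\[
v(t,x)\ge\zeta\Big(t-t_0+\tau(Y)-\tau\big(Y+\log(1/\eta)\big)\Big).
\]
The constant $\eta$ does not depend on $Y$. Letting $Y\to\infty$ and then $t_0\to0$, we find $v\ge\zeta$.

\emph{Upper bound when $\tau_\infty=\infty$.} Apply Proposition~\ref{p:upper} with the first axis in the direction of $x_n$. By \eqref{e:Itail}, there is a sequence $\e_j\to0$ such that $v(t,x)\le2e^{-Y_j}$ for all $x$ and all $t\le-\tau(Y_j)-\e_j$. For later times, comparison yields
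\[
v(t,x)\le\zeta\big(t+\e_j+\tau(Y_j)-\tau(Y_j-\log2)\big).
\]
Letting $j\to\infty$, we find $v\le\zeta$.

\emph{Upper bound when $\tau_\infty<\infty$.} By Duhamel's formula,
\begin{equation}\label{e:duhamel}
u(t,x)\le(e^{t\Delta}u_0)(x)+t\max f ,
\end{equation}
and the first term tends to zero as $|x|\to\infty$, uniformly for bounded $t$. Hence $v(t,\cdot)\to0$ uniformly as $t\to-\tau_\infty$. For each $a>0$, the function $\zeta(t+a)$ is positive at $t=-\tau_\infty$, so $v(t,x)\le\zeta(t+a)$. Again $v\le\zeta$.

To conclude, let $t_n>0$ be arbitrary, and pass to a subsequence along which $t_n-T_f(|x_n|)$ has a limit in $[-\tau_\infty,\infty]$. We must show that
\[
u(t_n,x_n)-\zeta\big(t_n-T_f(|x_n|)\big)\to0 .
\]
If the limit is an interior point, this follows from $v=\zeta$. If it is $\pm\infty$, this follows from Theorem~\ref{t:main}, since $E$ is bounded. If it equals $-\tau_\infty>-\infty$, then $t_n\to0$, and both terms tend to zero by \eqref{e:duhamel}. \qed

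\section{Delays and accelerations: proofs of the corollaries}\label{s:cor}

Suppose first that $f'(0)=1$, and let $q=1-g$. Only $s\ge1/2$ contributes to $T_f$. Thus $T_f$ has slope at least $1/2$, and its inverse is $t\mapsto\sup_{s>1/2}(t-\sigma(s))/s$. We write $1/s=2\sqrt{1-\e}$. Theorem~\ref{t:main} then gives, as $t\to\infty$,
\begin{equation}\label{e:delay}
\begin{gathered}
2t-X(t)=D_f(t)+O(\log t),\\
D_f(t)=\inf_{0<\e<1}\Big\{2t\big(1-\sqrt{1-\e}\big)+2\int_h^\infty\frac{(q-\e)_+^{1/2}}{1-q}\,dY\Big\}.
\end{gathered}
\end{equation}
We also use that, for $k,K>0$,
\begin{equation}\label{e:min}
\min_{\e>0}\{\e t+K\e^{-k}\}=\Big(1+\frac1k\Big)(kK)^{\frac1{k+1}}\,t^{\frac k{k+1}} .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:theta}]
Here $q(Y)=A(Y+\log\nu)^{1-r}$. Put
\[
k=\frac1{r-1}-\frac12>0,\qquad \cG(k)=\frac{\sqrt\pi\,\Gamma(k+1)}{\Gamma(k+\frac12)} .
\]
Then $k/(k+1)=\beta$. Since $y^{(1-r)/2}$ is integrable at zero, we have, uniformly in $\e$,
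\[
2\int_h^\infty(q-\e)_+^{1/2}\,dY=2\int_0^\infty(Ay^{1-r}-\e)_+^{1/2}\,dy+O(1)=K\e^{-k}+O(1).
\]
The substitution $w=\e y^{r-1}/A$ turns the second integral into a Beta integral:
\[
K=\frac{2A^{1/(r-1)}}{r-1}\int_0^1w^{k-1}(1-w)^{1/2}\,dw,\qquad kK=A^{1/(r-1)}\cG(k).
\]
The expression in braces in \eqref{e:delay} is at least $\e t+K\e^{-k}-C$. At the minimizer $\e\asymp t^{\beta-1}$ of \eqref{e:min}, it exceeds $\e t+K\e^{-k}$ by at most
\[
C\Big(1+t\e^2+\int_{\{q>\e\}}q^{3/2}\,dY\Big)\le C\big(\log t+t^{2\beta-1}\big).
\]
By \eqref{e:min}, the expansion holds with $\Theta_r=(1+1/k)\,\cG(k)^{1/(k+1)}$, which is the stated formula.

The two limits follow from $\cG(0)=1$ and from $\cG(k)\sim\sqrt{\pi k}$ as $k\to\infty$. For the monotonicity, let $\psi=\Gamma'/\Gamma$. Then $(\log\cG)'=\psi(k+1)-\psi(k+\frac12)$ lies strictly between $0$ and $\psi(k+1)-\psi(k)=1/k$. In particular $\cG\ge1$, and
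\[
\frac{d}{dk}\log\Theta_r=-\frac1{k(k+1)}+\frac{(\log\cG)'}{k+1}-\frac{\log\cG}{(k+1)^2}<0 .
\]
As $k$ decreases with $r$, the constant $\Theta_r$ increases with $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:delays}]
Choosing $\e=q(M)$ in \eqref{e:delay} gives $D_f\le C(D+1)$. Conversely, given $\e$, choose $M$ with $q(M)=\min\{2\e,1\}$. Then $q-\e\ge q/2$ on $(0,M)$, which gives $D_f\ge D/2-C$.

Next, $f$ lies below a smooth KPP non-linearity on $[0,2]$ that equals $u$ on $[0,1]$. Comparing with a planar solution of that equation and using the one-dimensional bound \eqref{e:bramson} (see \cite{HNRR}), we get $2t-X(t)\ge\frac32\log t-C$. With \eqref{e:delay}, these bounds give $2t-X(t)\asymp\log t+D(t)$. The function $D$ is an infimum of nondecreasing affine functions whose slopes tend to zero, so it has the stated properties.

Now let $D_0$ be given, and put $a_n=\sup_{t\ge0}\{D_0(t)-2^{-n}t\}$ for $n\geq0$. This sequence is finite and nondecreasing. For large $t$,
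\[
D_0(t)\le\inf_n\{2^{-n}t+a_n\}\le2D_0(t).
\]
To see the second inequality, let $\e\le1$ be a supergradient of $D_0$ at $t$. Choose $n$ with $\e\le2^{-n}\le2\e$, or let $n\to\infty$ if $\e=0$, and use $a_n\le D_0(t)-\e t$.

Define $M_0=0$ and $M_{n+1}=M_n+2^{n/2}(a_{n+1}-a_n+2^{-n})$. Let $q(M_n)=2^{-n}$, let $q$ be affine between these points, and let $q=0$ beyond $\sup_nM_n$ if this number is finite. Then $q$ is Lipschitz, and $g=1-q$ defines an $f$ that satisfies \eqref{e:kpp} and $f'(0)=1$. By construction, $1+\int_0^{M_n}\sqrt q\asymp1+a_n$. Hence $1+D(t)\asymp1+\inf_n\{2^{-n}t+a_n\}$, and the claim follows from the first part.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gompertz}]
Here $g(Y)=Y^\alpha$ for $Y\ge h$, so \eqref{e:fast} holds. Only small $s$ matter as $\rho\to\infty$. We substitute $w=4s^2Y^\alpha$ in the definition of $\sigma$.

If $\alpha=1$, then, as $s\to0$,
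\[
\sigma(s)=\int_{4s^2h}^1\frac{\sqrt{1-w}}w\,dw=-2\log s-\log h-2+o(1).
\]
Minimizing $s\rho-2\log s$ gives $s=2/\rho$ and $T_f(\rho)=\log(\rho^2/(4h))+o(1)$.

If $\alpha<1$, put $k=2(1-\alpha)/\alpha$. Then
\[
\sigma(s)=Ks^{-k}-\frac{h^{1-\alpha}}{1-\alpha}+O(s^2),\qquad K=\frac{2^{-k}}\alpha\int_0^1w^{\frac k2-1}(1-w)^{1/2}\,dw .
\]
We have $kK=2^{-k}\sqrt\pi\,\Gamma(1+\frac1\alpha)/\Gamma(\frac12+\frac1\alpha)$, and \eqref{e:min} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bbm}]
For $Y\ge1$ we have
\[
1+g(Y)=e^Y\,\mathbb E\big[1-(1-e^{-Y})^N\big]\asymp\mathbb E\min\{N,e^Y\}.
\]
Thus the summability assumption is equivalent to \eqref{e:fast}. Non-explosion is equivalent to $\tau_\infty=\infty$ \cite[Chapter~V]{Harris}. So $T_f$ is concave and unbounded, and it is therefore an increasing bijection of $[0,\infty)$. Given $a\in\R$ and $t>a$, let $x=T_f^{-1}(t-a)$. By Theorem~\ref{t:exact}, as $t\to\infty$,
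\[
\mathbb P\big(t-T_f((\cM_t)_+)<a\big)=\mathbb P(\cM_t>x)=u(t,x)\to\zeta(a).
\]
In the example, $\mathbb Ez^N=z+(1-z)\log(1-z)$. Hence $f(u)=u\log(1/u)$ and $\zeta(t)=\exp(-he^{-t})$. Corollary~\ref{c:gompertz} then gives $\mathbb P(\cM_t>2e^{t/2}\sqrt w)\to e^{-w}$ for every $w>0$.
\end{proof}

\end{document}
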